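\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{\bf Polynomial-Time Generalization Error Bounds for\\ Multiclass Linear Classifiers with an Unknown Link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear classification with $L$ classes when the multinomial logistic link is replaced by an unknown symmetric, monotone and bi-Lipschitz link. The Bayes classifier is still linear, and under the low-noise condition with parameter $\alpha\in[0,1]$ empirical risk minimization attains the misclassification excess risk $n^{-(\alpha+1)/(\alpha+2)}$, up to logarithms. We show that the optimal rate for polynomial-time classifiers is instead
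\[
n^{-(\alpha+1)/(\alpha+L)}.
\]
It is attained for an arbitrary bounded design by a classifier that alternates linear programming and penalized least squares. For $L\ge4$ and $\ell_1$-bounded coefficients its error depends on the number of features only logarithmically. The matching lower bound holds for all polynomial-time classifiers, linear or not, assuming the existence of local pseudorandom generators with polynomial stretch. A gap between the statistical and computational rates thus opens at three classes and widens with every further class. We also establish a gap for Manski's random utility model.
\end{abstract}

\section{Introduction}
Multiclass classification by linear scores is among the most widely used tools of statistical learning. Its theory asks for procedures that are both statistically optimal and computationally feasible, especially when there are many features and many classes.

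There are two main approaches. Empirical risk minimization (ERM) requires no model for the class probabilities and has optimal or nearly optimal error \citep{massart,daniely}, but it minimizes the non-convex 0-1 loss. Plug-in classifiers based on multinomial logistic regression are computed by convex programming. \citet{abramovich} and \citet{levy} derived their generalization error bounds under several notions of sparsity, assuming that the logistic link is correct.

The Bayes classifier, however, is linear for every monotone link that treats the classes symmetrically, and there is seldom a reason to believe in one particular link. This leads to the question of the paper: how accurate can a computationally feasible classifier be if the linear scores are correct but the link is unknown?

For two classes this is the monotone single-index model, which is learned in polynomial time by the Isotron and its variants \citep{kalai,kakade,gollakota}. Less is known for more classes. \citet{agarwal} assumed that the inverse link lies in the span of known functions. \citet{shi} used monotonicity of the link for identification in multinomial choice, and \citet{bao} fitted monotone multiclass links by optimal transport. \citet{hu} showed that about $\varepsilon^{-(L+1)}$ observations suffice to compete, within $\varepsilon$, with linear predictors under all generalized linear losses at once. This was recently improved to $\varepsilon^{-\max\{L-1,L/2+1\}}$ \citep{omni}. An excess loss $\varepsilon$ corresponds to a misclassification excess risk of order $\sqrt\varepsilon$, so these bounds lead at best to the rate $n^{-1/\max\{2L-2,L+2\}}$, far from the rate $n^{-1/2}$ of ERM. On the negative side, linear classification is known to be hard when the noise level is an arbitrary function of the features \citep{dkmr}, and, for statistical queries, under certain singular label noise \citep{dmrt}. These results do not concern regular monotone links.

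In this paper we determine the optimal polynomial-time exponent for every fixed $L$. It is obtained from the statistical exponent $(\alpha+1)/(\alpha+2)$ by replacing $2$ with $L$. The resulting rate is the one for \emph{nonparametric} binary classification with a Lipschitz regression function of $L-2$ variables \citep{audibert}. These variables are the coordinates along the boundary between two classes. ERM can ignore how the noise varies along this boundary, whereas an efficient classifier has to pay for learning it.

The upper bound uses the minimax construction of calibrated forecasts \citep{foster} and its combination with online regression \citep[cf.][]{garg}. The new ingredients are a least squares problem in which the coefficients and the inverse link are fitted jointly, and weights that remove one dimension from the rate. The lower bound combines the framework of \citet{vardi} with the moment matching method of \citet{lepski}.

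Section \ref{sec:model} introduces the model. Section \ref{sec:main} describes the classifier and states the upper and lower bounds, Section \ref{sec:example} illustrates them, and Section \ref{sec:conclusion} contains concluding remarks. The proofs are given in the Appendix.

\section{Multiclass linear model with an unknown link}\label{sec:model}
Let $\Delta$ be the probability simplex in $\R^L$, let $e_1,\ldots,e_L$ be its vertices, and let $H=\{u\in\R^L:\one^Tu=0\}$. We write $|\cdot|$ for the Euclidean norm and $\|W\|_p$ for the entrywise $\ell_p$-norm of a matrix. We observe $n\ge2$ independent copies of $(X,Y)$, where $X\in[-1,1]^d$, $d\ge2$, has an arbitrary distribution and
\begin{equation}\label{eq:model}
P(Y=l\mid X=x)=p_l(x),\qquad p(x)=g(B^Tx),\qquad B\one=0,\qquad \|B\|_1\le R,
\end{equation}
with $R\ge1$. Both the matrix $B\in\R^{d\times L}$ and the link $g$ are unknown. For fixed $L$, the norm $\|B\|_1$ is equivalent to the group Lasso norm. A matrix with $d_0$ non-zero rows and bounded entries has $R=O(d_0)$.

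\begin{assumption}\label{as:link}
The link $g:\cU\to\Delta$ is defined on a permutation-invariant set $\cU\subseteq H$ that contains $0$ and all the scores $B^Tx$. For all $u,u'\in\cU$ and all permutations $\pi$ of the classes,
\[
g(\pi u)=\pi g(u),\qquad \langle g(u)-g(u'),u-u'\rangle\ge\mu|u-u'|^2,\qquad |g(u)-g(u')|\le\Lambda|u-u'|,
\]
where $0<\mu\le\Lambda$.
\end{assumption}

Taking for $u'$ a transposition of $u$ shows that $g(u)$ and $u$ are ordered in the same way. Hence the Bayes classifier $\eta^*(x)=\arg\max_l(B^Tx)_l$ is linear. The misclassification excess risk of a possibly randomized classifier $\widehat\eta$ is
\[
\cE(\widehat\eta,\eta^*)=P(Y\ne\widehat\eta(X))-P(Y\ne\eta^*(X)),
\]
where the first probability includes the training sample.

For $q\in\Delta$ let $\gap(q)=q_{(1)}-q_{(2)}$ be the difference between its two largest coordinates. We use the standard low-noise condition, which is void for $\alpha=0$.

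\begin{assumption}\label{as:noise}
There are $A\ge1$ and $\alpha\ge0$ such that $P(\gap(p(X))\le t)\le At^\alpha$ for all $t>0$.
\end{assumption}

Let $\cP=\cP(d,R;L,\mu,\Lambda,A,\alpha)$ be the set of distributions satisfying (\ref{eq:model}) and Assumptions \ref{as:link}--\ref{as:noise}.

The statistical benchmark is known. The 0-1 losses of linear classifiers form a class of VC dimension $O(dL\ln(dL))$ \citep{daniely}, and of dimension $O(d)$ for fixed $L$. Assumption \ref{as:noise} gives $P(\eta\ne\eta^*)\le C\cE(\eta,\eta^*)^{\alpha/(\alpha+1)}$. The usual fast-rate bound for ERM \citep{massart} then yields, whenever the Bayes classifier is linear,
\begin{equation}\label{eq:erm}
\cE(\widehat\eta_{ERM},\eta^*)\le C\left(\frac{d\ln n}{n}\right)^{\frac{\alpha+1}{\alpha+2}}.
\end{equation}

\section{Main results}\label{sec:main}
\subsection{The classifier}
The procedure has two tuning parameters, an integer $m\ge1$ and a number $\sigma\ge0$. Put $h=1/m$ and $a=\mu/2$. Define a grid of forecasts and their weights by
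\[
\cQ=\{q\in\Delta:mq\in\mathbb Z^L\},\qquad \omega(q)=\frac{h}{\max\{h,\gap(q)\}}.
\]
The parameter $\theta=(W,(v_q)_{q\in\cQ})$ consists of a coefficient matrix and one vector for each forecast, which plays the role of $g^{-1}(q)$. It ranges over the convex set
\[
\Theta=\{\theta:\ W\one=0,\ \|W\|_1\le R,\ v_q\in H,\ |v_q|\le2/\mu\}.
\]
For $y\in\Delta$ define the loss
\begin{equation}\label{eq:loss}
\ell(\theta;x,q,y)=\omega(q)\left\{a|W^Tx-v_q|^2-\langle y-q,\,W^Tx-v_q\rangle\right\}.
\end{equation}
Up to a term free of $\theta$, this is a weighted squared error for the regression of $(y-q)/\mu$ on the features and the indicator of the forecast. With $\bar p=1+1/\ln(dL)$, the penalty is
\[
Pen(\theta)=\frac{\sigma\ln(dL)}{2}\|W\|_{\bar p}^2+a\|W\|_2^2+a\sum_{q\in\cQ}\omega(q)|v_q|^2 .
\]

For $t=1,\ldots,n$ perform the following steps.
\begin{enumerate}
\item Compute $\theta_t=\arg\min_{\theta\in\Theta}\{\sum_{s<t}\ell(\theta;X_s,q_s,e_{Y_s})+Pen(\theta)\}$.
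\item For a point $x$, let $\lambda_t(\cdot\mid x)$ be a distribution on $\cQ$ that solves the linear inequalities
\begin{equation}\label{eq:lp}
\sum_{q\in\cQ}\lambda_t(q\mid x)\left\{\ell(\theta_t;x,q,e_l)+\frac{Lh^2}{4a}\,\omega(q)\right\}\ge0,\qquad l=1,\ldots,L.
\end{equation}
\item Draw $q_t$ from $\lambda_t(\cdot\mid X_t)$.
\end{enumerate}
We show in Appendix \ref{app:upper} that (\ref{eq:lp}) is always feasible. To classify a new point $x$, draw $t$ uniformly from $\{1,\ldots,n\}$, draw $q$ from $\lambda_t(\cdot\mid x)$, and set $\widehat\eta(x)=\arg\max_lq_l$.

\subsection{Upper bounds}
\begin{theorem}\label{th:upper}
Let $L\ge2$ and $0\le\alpha\le1$. Put
\[
h_1=\left(\frac{R^2}{n}\right)^{\frac1{\alpha+L}},\qquad h_2=\left(\frac{R^2d}{n}\right)^{\frac1{\alpha+2}},\qquad h_3=\left(\frac{R^4\ln(dL)}{n}\right)^{\frac1{\alpha+4}},
\]
and $h_0=\max\{h_1,\min(h_2,h_3)\}$. Take $m=\max\{1,\lfloor1/h_0\rfloor\}$. Take $\sigma=0$ if $h_2\le h_3$, and $\sigma=R^2m^2$ otherwise. Then $\widehat\eta$ is computable in polynomial time and
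\[
\sup_{\cP}\cE(\widehat\eta,\eta^*)\le C\ln^2n\left[\left(\frac{R^2}{n}\right)^{\frac{\alpha+1}{\alpha+L}}+\min\left\{\left(\frac{R^2d}{n}\right)^{\frac{\alpha+1}{\alpha+2}},\left(\frac{R^4\ln(dL)}{n}\right)^{\frac{\alpha+1}{\alpha+4}}\right\}\right],
\]
where $C$ depends only on $L,\mu,\Lambda$ and $A$.
\end{theorem}

No restricted eigenvalue or other condition on the design is needed. For $L=2$ we recover the exponent in (\ref{eq:erm}), so an unknown link costs nothing in the exponent. For $L\ge4$ and bounded $R$ the rate is $n^{-(\alpha+1)/(\alpha+L)}$ up to logarithms, even if $d$ is an arbitrary power of $n$.

\subsection{Lower bounds}
The lower bounds rest on the security of the generator of \citet{goldreich}, in the form used by \citet{vardi}; see also \citet{applebaum}.

\begin{assumption}\label{as:prg}
For every $s>1$ there are $k$ and a predicate $\sP:\{0,1\}^k\to\{0,1\}$ with the following property. Let $M=N^s$, let $z$ be uniform on $\{0,1\}^N$, and let $S_1,\ldots,S_M$ be independent uniform ordered $k$-tuples of distinct elements of $\{1,\ldots,N\}$. No randomized polynomial-time algorithm that is given $S_1,\ldots,S_M$ distinguishes $(\sP(z_{S_i}))_{i\le M}$ from $M$ independent fair bits with advantage greater than $1/3$ for all large $N$.
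\end{assumption}

By a polynomial-time classifier we mean any randomized algorithm that receives the sample and a new point and returns a label, in time polynomial in the length of its input. It may know all the parameters of $\cP$.

\begin{theorem}\label{th:lower}
Let Assumption \ref{as:prg} hold, and let $L\ge3$, $\alpha\ge0$ and $\zeta>0$. There are constants $\mu,\Lambda,A$ such that every polynomial-time classifier $\widetilde\eta$ satisfies
\[
\sup_{\cP}\cE(\widetilde\eta,\eta^*)\ge n^{-\frac{\alpha+1}{\alpha+L}-\zeta}
\]
for infinitely many $n$, with $R=2L$ and some $d\le n^\zeta$. This remains true if $g$ is required to be the gradient of a convex function.
\end{theorem}

The two theorems identify the exponent.

\begin{corollary}\label{cor}
Let Assumption \ref{as:prg} hold, and let $L\ge3$ and $0\le\alpha\le1$. Call $\kappa$ attainable if there is $c$ such that, for all $\mu,\Lambda,A$, some polynomial-time classifier has $\sup_\cP\cE\le C(dR\ln n)^cn^{-\kappa}$ with $C$ independent of $n,d,R$. Then the largest attainable $\kappa$ is $(\alpha+1)/(\alpha+L)$.
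\end{corollary}

Indeed, Theorem \ref{th:upper} gives attainability with $c=2$. Theorem \ref{th:lower}, with $\zeta$ small in terms of $c$ and $\kappa$, excludes every larger $\kappa$.

The reason for the exponent is as follows, for $\alpha=0$. The boundary between two classes has dimension $L-2$ in the space of scores, so it contains about $h^{-(L-2)}$ points at distance $h$ from each other. A bi-Lipschitz link can have a different slope across the boundary at each of them. Estimating all these slopes takes $h^{-(L-2)}\cdot h^{-2}=h^{-L}$ observations. With substantially fewer, the slopes can conceal a pseudorandom decision rule, and the excess risk is of order $h$.

\subsection{Random utility models}
The gap also appears in the classical model of multinomial choice, where
\begin{equation}\label{eq:rum}
Y=\arg\max_l\,(B^TX+\xi)_l
\end{equation}
and the error vector $\xi$ is independent of $X$ and has an unknown exchangeable distribution. The Bayes classifier is again linear. Here ERM is the maximum score method of \citet{manski}, and it satisfies (\ref{eq:erm}).

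\begin{theorem}\label{th:rum}
Let Assumption \ref{as:prg} hold, and let $L=4$, $\alpha\ge0$ and $\zeta>0$. There are constants $A$ and $R$ such that, for every polynomial-time classifier $\widetilde\eta$ and infinitely many $n$, some model (\ref{eq:rum}) with $d\le n^\zeta$ and $\|B\|_1\le R$ satisfies Assumption \ref{as:noise} and
\[
\cE(\widetilde\eta,\eta^*)\ge n^{-\frac{\alpha+1}{\alpha+3}-\zeta}.
\]
\end{theorem}

Assumption \ref{as:link} is not imposed in this theorem. For $\alpha=0$ it says that maximum score attains $n^{-1/2}$, while no polynomial-time method improves on the exponent $1/3$.

\section{Example}\label{sec:example}
Consider multinomial logistic regression with $|B^Tx|\le R_0$, in which each label is replaced by a uniformly random one with an unknown probability at most $\rho<1$. The likelihood is misspecified, but Assumption \ref{as:link} holds with $\mu=(1-\rho)e^{-2R_0}/L$ and $\Lambda=1$. The multinomial probit model with independent standard normal errors and bounded scores also satisfies it. Theorem \ref{th:upper} covers these models with a single classifier.

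Table \ref{tab} compares the optimal worst-case exponents over $\cP$ with those of ERM.

\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
 & ERM, any $L$ & $L=2$ & $L=3$ & $L=4$ & $L=10$\\
\hline
$\alpha=0$ & $1/2$ & $1/2$ & $1/3$ & $1/4$ & $1/10$\\
$\alpha=1$ & $2/3$ & $2/3$ & $1/2$ & $2/5$ & $2/11$\\
\hline
\end{tabular}
\caption{Exponents of $1/n$ in the excess risk. The last four columns refer to polynomial-time classifiers.}
\label{tab}
\end{table}

\section{Concluding remarks}\label{sec:conclusion}
Within the class of symmetric monotone links, knowing the link is not needed for the parametric rate (\ref{eq:erm}). For three or more classes, an unknown link does rule out this rate for efficient classifiers, and Corollary \ref{cor} gives the exact loss in the exponent.

The results have several limitations. The lower bounds are conditional on Assumption \ref{as:prg}, and the ratio $\Lambda/\mu$ in Theorem \ref{th:lower} depends on $\zeta$. The number of classes is fixed, and we have not optimized the dependence of the constants on it. For $\alpha>1$ the lower bound still holds, but we can match it only up to $\alpha=1$. Finally, Theorem \ref{th:rum} is only a lower bound, and the optimal exponent for random utility models is not determined here.

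\appendix
\section{Proof of the upper bound (Theorem \ref{th:upper})}\label{app:upper}
In this appendix and the next, $C$ and $C_1$ denote constants that depend only on $L,\mu,\Lambda,A$. We may assume $h_0\le1$, since otherwise the bound is trivial. Then $h_0\le h\le2h_0$. Write $\omega_t=\omega(q_t)$, $\ell_t(\theta)=\ell(\theta;X_t,q_t,e_{Y_t})$ and $b=\mu/(2\Lambda^2)$.

The proof uses two lemmas. The first provides an inverse link at every forecast, including those outside the range of $g$.

\begin{lemma}\label{lem:inverse}
For every $q\in\Delta$ there is $v^*_q\in H$ with $|v^*_q|\le2/\mu$ such that, for all $u\in\cU$,
\[
\langle g(u)-q,\,u-v^*_q\rangle\ge a|u-v^*_q|^2+b|g(u)-q|^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:regret}
For every data sequence and every $\theta\in\Theta$,
\[
\sum_{t=1}^n\{\ell_t(\theta_t)-\ell_t(\theta)\}\le CR^2\left[m^{L-2}\ln^2n+\sigma\ln(dL)+\min\Big\{\frac1\sigma\sum_{t=1}^n\omega_t,\ d\ln n\Big\}\right].
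\]
\end{lemma}

\subsection{Feasibility and computation}
Fix $\theta$ and $x$. Every $y\in\Delta$ has a point $q\in\cQ$ with $|y-q|^2\le Lh^2$. For this $q$, completing the square in (\ref{eq:loss}) gives
\[
\ell(\theta;x,q,y)\ge-\omega(q)\frac{|y-q|^2}{4a}\ge-\omega(q)\frac{Lh^2}{4a}.
\]
The loss is affine in $y$, so the minimax theorem shows that (\ref{eq:lp}) has a solution.

Since $m\le n^{1/L}$, the grid has at most $(m+1)^{L-1}\le2^Ln$ points. Step 1 is a strongly convex program and step 2 is a linear program, both of polynomial size. Solving them to a sufficiently small inverse polynomial accuracy changes the inequalities below negligibly.

\subsection{The weighted error of the forecasts}
Let $(X,q)$ be a new point and its forecast, and write $p=p(X)$. Put
\[
D=|p-q|,\qquad U=\E\,\omega(q)D^2,\qquad \bar\omega=\E\,\omega(q).
\]
The law of $(X,q)$ is the average over $t$ of the laws of $(X_t,q_t)$.

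Given the past, $X_t$ and $q_t$, the vector $e_{Y_t}$ has mean $p(X_t)$. Therefore (\ref{eq:lp}) implies
\[
\E\ell_t(\theta_t)\ge-\frac{Lh^2}{4a}\E\omega_t .
\]
For $\theta^*=(B,(v^*_q))\in\Theta$, Lemma \ref{lem:inverse} with $u=B^TX_t$ gives
\[
\E\ell_t(\theta^*)\le-b\,\E\,\omega_t|p(X_t)-q_t|^2 .
\]
Subtracting and averaging over $t$, we obtain
\[
bU\le\frac{Lh^2}{4a}\bar\omega+\frac1n\E\sum_{t=1}^n\{\ell_t(\theta_t)-\ell_t(\theta^*)\}.
\]

Now apply Lemma \ref{lem:regret}. Since $h\ge h_1$, we have $R^2m^{L-2}/n\le h^{\alpha+2}$. If $h_2\le h_3$, then $\sigma=0$ and $R^2d/n\le h^{\alpha+2}$. Otherwise $R^2/\sigma=h^2$, and $h\ge h_3$ gives $R^2\sigma\ln(dL)/n\le h^{\alpha+2}$. In both cases, with $C_1\ge1$,
\begin{equation}\label{eq:U}
U\le C_1h^2\bar\omega+Ch^{\alpha+2}\ln^2n .
\end{equation}

To bound $\bar\omega$, let $K=\sqrt{2C_1}$. Note that $\gap(q)\ge\gap(p)-\sqrt2D$. Thus, if $D\le Kh$ and $\gap(p)>3Kh$, then $\gap(q)\ge\gap(p)/2$ and $\omega(q)\le2\omega(p)$. Treating the two remaining cases separately gives
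\[
\bar\omega\le2\E\omega(p)+P(\gap(p)\le3Kh)+\frac{U}{K^2h^2}.
\]
By Assumption \ref{as:noise} and $\alpha\le1$,
\[
\E\omega(p)=\int_0^1P(\omega(p)>t)\,dt\le h+\int_h^1A(h/t)^\alpha dt\le Ch^\alpha\ln n .
\]
Substituting into (\ref{eq:U}) and absorbing the term $U/2$, we get
\begin{equation}\label{eq:U2}
U\le Ch^{\alpha+2}\ln^2n .
\end{equation}

\subsection{The excess risk}
Let $l$ be the predicted class, let $l^*$ be the Bayes class, and put $\epsilon=p_{l^*}-p_l$, so that $\cE(\widehat\eta,\eta^*)=\E\epsilon$. If $\epsilon>0$, then $\gap(p)\le\epsilon$ and
\[
\epsilon+\gap(q)\le(p_{l^*}-p_l)+(q_l-q_{l^*})\le\sqrt2D .
\]
If moreover $\epsilon>h$, then $\max\{h,\gap(q)\}\le\sqrt2D$, and so $\omega(q)D^2\ge hD/\sqrt2\ge h\epsilon/2$. Hence
\[
\cE(\widehat\eta,\eta^*)\le h\,P(\gap(p)\le h)+\frac{2U}{h}\le Ch^{\alpha+1}\ln^2n
\]
by (\ref{eq:U2}). Since $h\le2h_0$, the theorem follows. \qed

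\section{Proofs of lemmas}
\subsection{Proof of Lemma \ref{lem:inverse}}
Averaging the two lower bounds $\mu|u-u'|^2$ and $\mu\Lambda^{-2}|g(u)-g(u')|^2$ in Assumption \ref{as:link} gives
\begin{equation}\label{eq:mono}
\langle y-y',u-u'\rangle\ge a|u-u'|^2+b|y-y'|^2
\end{equation}
for $y=g(u)$ and $y'=g(u')$. Completing the square shows that (\ref{eq:mono}) is equivalent to
\[
|u-u'-(y-y')/\mu|\le(\mu^{-2}-\Lambda^{-2})^{1/2}|y-y'| .
\]
In other words, the map $g(u)\mapsto u-(g(u)-\one/L)/\mu\in H$ is Lipschitz with this constant. By Kirszbraun's theorem, it extends to a map $\Psi:\Delta\to H$ with the same Lipschitz constant.

Put $v^*_q=\Psi(q)+(q-\one/L)/\mu$. Then (\ref{eq:mono}) holds with $(u',y')=(v^*_q,q)$, which is the required inequality. By symmetry $g(0)=\one/L$. Taking $u=0$ gives $a|v^*_q|\le|q-\one/L|\le1$. \qed

\subsection{Proof of Lemma \ref{lem:regret}}
Let $G_t=Pen+\sum_{s\le t}\ell_s$, and let $\theta_{n+1}$ minimize $G_n$. Telescoping, and using $G_0\ge0$ and $G_n(\theta_{n+1})\le G_n(\theta)$, we have
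\begin{equation}\label{eq:ftrl}
\sum_t\{\ell_t(\theta_t)-\ell_t(\theta)\}\le Pen(\theta)+\sum_t\{G_t(\theta_t)-G_t(\theta_{t+1})\}.
\end{equation}

Let $\Omega=\sum_q\omega(q)$. A grid point is determined by its gap, the positions of its two largest coordinates, and the values of the other coordinates. Hence
\[
\Omega\le L^2(m+1)^{L-2}(2+\ln m)\le Cm^{L-2}\ln n .
\]
Also $Pen(\theta)\le CR^2(\sigma\ln(dL)+\Omega)$.

For each $q$, form a list consisting of the zero vector and all $X_s$ with $s\le t$ and $q_s=q$. Let $N_t(q)$ be its length and $\bar x_t(q)$ its mean, and put
\[
\Sigma_t=I_d+\sum_q\omega(q)\sum_{x\text{ in the list of }q}(x-\bar x_t(q))(x-\bar x_t(q))^T .
\]
Write $\theta_{t+1}-\theta_t=(V,(w_q))$. Apart from the $\ell_{\bar p}$ term, $G_t$ is quadratic. Splitting each list into its mean and its deviations, the second-order part of $G_t$ in this direction is
\[
Q_t=a\tr(V^T\Sigma_tV)+a\sum_q\omega(q)N_t(q)\,|V^T\bar x_t(q)-w_q|^2 .
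\]

We use three facts. First, $\frac12\|\cdot\|_{\bar p}^2$ is $(\bar p-1)$-strongly convex with respect to $\|\cdot\|_{\bar p}$ \citep{ball}. Second, $\theta_t$ minimizes $G_{t-1}$ over the convex set $\Theta$. Third, on $\Theta$ the gradient of (\ref{eq:loss}) with respect to $W^Tx-v_q$ has norm at most $\omega(q)\Gamma$, where $\Gamma=\mu R+4$. Together they give
\[
G_t(\theta_t)-G_t(\theta_{t+1})\le\omega_t\Gamma\,|V^TX_t-w_{q_t}|-\frac\sigma2\|V\|_{\bar p}^2-Q_t .
\]

Put $Z_t=X_t-\bar x_t(q_t)$, so that $V^TX_t-w_{q_t}=V^TZ_t+(V^T\bar x_t(q_t)-w_{q_t})$. The first summand can be bounded in two ways:
\[
|V^TZ_t|\le2\|V\|_1\le2e\|V\|_{\bar p},\qquad |V^TZ_t|^2\le Z_t^T\Sigma_t^{-1}Z_t\cdot\tr(V^T\Sigma_tV).
\]
Maximizing the resulting quadratic functions and using $\omega_t\le1$, we obtain
\[
G_t(\theta_t)-G_t(\theta_{t+1})\le\frac{\Gamma^2\omega_t}{4aN_t(q_t)}+\min\left\{\frac{2e^2\Gamma^2\omega_t}{\sigma},\ \frac{\Gamma^2}{4a}\,\omega_tZ_t^T\Sigma_t^{-1}Z_t\right\}.
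\]

We have $\sum_t\omega_t/N_t(q_t)\le\Omega\ln(n+1)$. Furthermore,
\[
\Sigma_t-\Sigma_{t-1}=\omega_t\frac{N_t(q_t)}{N_t(q_t)-1}Z_tZ_t^T .
\]
Therefore
\[
\sum_t\omega_tZ_t^T\Sigma_t^{-1}Z_t\le\sum_t\tr(I_d-\Sigma_t^{-1}\Sigma_{t-1})\le\ln\det\Sigma_n\le d\ln(n+1),
\]
because $\Sigma_0=I_d$ and $\tr\Sigma_n\le d(n+1)$. Substitution into (\ref{eq:ftrl}) completes the proof. \qed

\section{Proofs of the lower bounds (Theorems \ref{th:lower} and \ref{th:rum})}
We first prove hardness for a family of simple test models. We then realize these models by a link satisfying Assumption \ref{as:link}, and by a random utility model.

\subsection{Test models}
Fix $L$, $\alpha$, $\zeta$ and an integer $r\ge1$. By increasing $\alpha$ slightly and decreasing $\zeta$, we may assume that $\alpha$ is rational. Choose a rational $\beta\in(0,1)$ and an integer $J$ such that
\begin{equation}\label{eq:beta}
(\alpha+r+2-\beta)\left(\frac{\alpha+1}{\alpha+r+2}+\zeta\right)>\alpha+1,\qquad \beta(J+1)>2r .
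\end{equation}
Choose an integer $s>\max\{2,2/\zeta\}$ for which $s\alpha$ and $s\beta$ are integers. For large $N$ put
\[
m=N^s,\qquad M=m^r,\qquad n=m^{\alpha+r+2-\beta},\qquad d=L+1+N+N^2\le n^\zeta .
\]
Let $k$ and $\sP$ be given by Assumption \ref{as:prg} for $M=N^{sr}$ outputs. The predicate is not constant, and we may assume that $\sP(0,\ldots,0)=0$.

\paragraph{A quadratic decision rule.}
Take $2k$ bits, of which $w$ are ones. Let $\vartheta(w)$ be the probability that $\sP=1$ on a uniformly random ordered $k$-tuple of distinct positions. Either $\vartheta(w)=0$ or $\vartheta(w)\ge(2k)^{-k}$.

For $w\le k$, the possible tuples are exactly those with at most $w$ ones. For $w\ge k$, they are exactly those with at least $w-k$ ones. Hence there are integers $0\le w_-<k<w_+\le2k+1$ such that $\vartheta(w)=0$ if and only if $w\le w_-$ or $w\ge w_+$. Put
\[
\delta(w)=(2w-2w_--1)(2w_+-1-2w),\qquad K_0=(4k+1)^2 .
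\]
Then $1\le|\delta(w)|\le K_0$, and $\delta(w)<0$ if and only if $\vartheta(w)=0$.

\paragraph{Moment matching.}
Let $G$ be uniform on the points $a_j=j/(J+1)$, $j=1,\ldots,J+1$. For a small rational $\tau\in(0,a_1)$ let
\[
G_\vartheta=(1-\vartheta)\delta_{-\tau}+\vartheta G,
\]
where $\delta_x$ with a subscript denotes a point mass. Let $\mathcal L_j$ be the Lagrange basis polynomials of degree $J$ at the points $a_j$. Put $F_0=\delta_{-\tau}$ and, for $(2k)^{-k}\le\vartheta\le1$,
\[
F_\vartheta=(1-\vartheta)\delta_\tau+\sum_{j=1}^{J+1}\left[\frac{\vartheta}{J+1}+(1-\vartheta)\{\mathcal L_j(-\tau)-\mathcal L_j(\tau)\}\right]\delta_{a_j}.
\]
By Lagrange interpolation, $F_\vartheta$ and $G_\vartheta$ have the same moments of orders $0,\ldots,J$. We fix $\tau$ so small that all the weights are non-negative. Then $F_\vartheta$ is a probability measure on $[\tau,1]$ whenever $\vartheta>0$.

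\paragraph{The models.}
Let $\be=e_1-e_2$. A family of test models is specified by a rational constant $c_*>0$, distinct vectors $c_0,\ldots,c_M\in[-1,1]^L$, and probability vectors $p^0_0,\ldots,p^0_M$. These vectors must be rational and computable in time polynomial in $N$.

A member of the family is given by $z\in\{0,1\}^N$, sets $T_1,\ldots,T_M\subset\{1,\ldots,N\}$ of size $2k$, and numbers $f_1,\ldots,f_M$. With $w_i=\sum_{j\in T_i}z_j$, we require
\[
\tau\le|f_i|\le1,\qquad \sign f_i=\sign\delta(w_i).
\]
The design points are $x_0=(c_0,0,\ldots,0)$ and $x_i=(c_i,1,\one_{T_i},\one_{T_i}\otimes\one_{T_i})\in[-1,1]^d$. The distribution is
\begin{equation}\label{eq:test}
P(X=x_i)=\frac{m^{-\alpha}}{M},\qquad p(x_i)=p^0_i+\frac{c_*}{m}f_i\be\qquad(1\le i\le M).
\end{equation}
The remaining mass is at $x_0$, with $p(x_0)=p^0_0$. We require that $\gap(p^0_0)$ be bounded below by a positive constant. For $i\ge1$ we require that $p^0_{i,1}=p^0_{i,2}\ge1/L$ and that classes $1$ and $2$ be the two most likely classes at $x_i$.

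The points $x_1,\ldots,x_M$ have total mass $m^{-\alpha}$ and gaps at least $2c_*\tau/m$. So Assumption \ref{as:noise} holds with a constant $A$. Also, $\delta(w_i)$ is a linear function of $x_i$. Its coefficient vector depends only on $z$, vanishes on the first $L$ coordinates, and has $\ell_1$-norm $O(N^2)=o(m)$.

\begin{proposition}\label{prop}
For every such family, every polynomial-time classifier $\widetilde\eta$ and infinitely many $N$, some member of the family has $\cE(\widetilde\eta,\eta^*)\ge n^{-\frac{\alpha+1}{\alpha+r+2}-\zeta}$.
\end{proposition}

\begin{proof}
Suppose not. By (\ref{eq:beta}), the excess risk is then $o(m^{-\alpha-1})$ uniformly over the family. An error at $x_i$ costs at least $2c_*\tau/m$. Therefore
\begin{equation}\label{eq:small}
\frac1M\sum_{i=1}^MP\big(\widetilde\eta(x_i)\ne\eta^*(x_i)\big)=o(1)
\end{equation}
uniformly. Note that $\eta^*(x_i)=2$ if and only if $\vartheta(w_i)=0$.

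\emph{The distinguisher.} We are given tuples $S_i$ and bits $o_i$, $i\le M$. Proceed as follows.
\begin{enumerate}
\item Extend each $S_i$ to a set $T_i$ by adding $k$ further random distinct indices.
\item Choose a uniformly random set $I\subset\{1,\ldots,M\}$ of a large constant size $n_0$.
\item For $i\in I$ put $b_i=0$. For $i\notin I$ put $b_i=-\tau$ if $o_i=0$, and draw $b_i$ from $G$ if $o_i=1$.
\item Generate $n$ observations from (\ref{eq:test}) with $b_i$ in place of $f_i$.
\item Run $\widetilde\eta$ on this sample, and flag each $i\in I$ with $\widetilde\eta(x_i)=2$.
\item Accept if at least three indices are flagged and $o_i=0$ for all of them.
\end{enumerate}
This takes time polynomial in $N$. The rational probabilities involved can be sampled with negligible error.

\emph{Independent bits.} The flagged set is independent of $(o_i)_{i\in I}$, so the acceptance probability is at most $1/8$.

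\emph{Pseudorandom bits.} Condition on $z$, the sets $T_i$ and $I$. Each $S_i$ is then a uniform ordered $k$-tuple from $T_i$. So the $b_i$ with $i\notin I$ are independent with laws $G_{\vartheta(w_i)}$. We compare the simulated sample with an ideal sample from the test model whose $f_i$ are drawn independently from $F_{\vartheta(w_i)}$.

Condition also on the design points, and let $n_i$ of them equal $x_i$. Since $\E n_i=m^{2-\beta}$, Chernoff's bound shows that $\max_{i\ge1}n_i\le2m^{2-\beta}$ with probability $1-o(1)$. In both experiments, the labels at different points $x_i$ are independent.

Let $Y'_1,\ldots,Y'_{n_i}$ be the labels at $x_i$. For a given value $f$, their likelihood ratio with respect to $(p^0_i)^{\otimes n_i}$ is
\[
\prod_{j=1}^{n_i}(1+f\chi_j)=\sum_{l=0}^{n_i}f^lE_l,\qquad \chi_j=\frac{c_*}{m}\cdot\frac{I\{Y'_j=1\}-I\{Y'_j=2\}}{p^0_{i,1}},
\]
where $E_l$ is the $l$-th elementary symmetric polynomial in the $\chi_j$. Under $(p^0_i)^{\otimes n_i}$ the $\chi_j$ are independent and centered, with $\E\chi_j^2\le2Lc_*^2/m^2$. Hence the $E_l$ are orthogonal and
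\[
\E E_l^2\le\varepsilon^l,\qquad\text{where }\varepsilon=4Lc_*^2m^{-\beta}.
\]
Suppose that two laws for $f$ on $[-1,1]$ have equal moments up to order $J'$. By the Cauchy--Schwarz inequality, the corresponding laws of the labels are within total variation distance $(\sum_{l>J'}\varepsilon^l)^{1/2}\le2\varepsilon^{(J'+1)/2}$, for large $N$. Use $J'=J$ for $i\notin I$ and $J'=0$ for $i\in I$. By (\ref{eq:beta}), the distance between the two experiments is at most
\[
2M\varepsilon^{(J+1)/2}+2n_0\varepsilon^{1/2}+o(1)=o(1).
\]

In the ideal experiment $I$ is independent of the model and of the sample. So, by (\ref{eq:small}), with probability $1-o(1)$ the flagged indices are exactly the $i\in I$ with $\vartheta(w_i)=0$. The same therefore holds in the simulation, and $o_i=0$ for every such $i$.

Finally, with probability $1-o(1)$ the seed $z$ has at least $2N/5$ zeros. Given such a seed, the events $w_i=0$ are independent and each has probability at least $3^{-2k}$. Since $\vartheta(0)=0$, for a large constant $n_0$ at least three indices are flagged with probability at least $0.9-o(1)$.

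The advantage is thus at least $0.9-1/8-o(1)>1/3$, contrary to Assumption \ref{as:prg}.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}
Take $r=L-2$. By Proposition \ref{prop}, it suffices to construct a family of test models contained in $\cP$.

\paragraph{The scores.}
Write $u\in H$ as $u=u^0+t\be$, where $u^0$ lies in the $(L-2)$-dimensional space $H_0=\{u\in H:u_1=u_2\}$. Let $\cU=\{u\in H:|u|\le1\}$ and $\nu=1/(2L)$.

Fix $\bar c\in H_0$ with $|\bar c|<1/2$ and $\bar c_1=\bar c_2>\bar c_3>\cdots>\bar c_L$. Take a small ball $O\subset\cU$ centered at $\bar c$. The transposition $(12)$ maps $O$ to itself. If $O$ is small enough, every other non-trivial permutation maps it to a disjoint ball, and the first two coordinates on $O$ are positive and exceed the others by a constant.

Choose $M=m^{L-2}$ rational grid points $c_1,\ldots,c_M\in H_0$ in the concentric ball of half the radius. Their mutual distances can be taken greater than $2\varrho$, where $\varrho$ is a constant multiple of $1/m$. Let $c_0=(e_1-\one/L)/2$, and put $p^0_i=\one/L+\nu c_i$ for $0\le i\le M$.

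For a small rational constant $\kappa_0>0$, put
\[
t_0=\frac{\kappa_0K_0}{m},\qquad t_i=\frac{\kappa_0\delta(w_i)}{m},\qquad c_*=\frac{\nu\kappa_0K_0}{\tau}.
\]
There is a matrix $B$ with $B\one=0$, $B^Tx_0=c_0$ and $B^Tx_i=c_i+t_i\be$. Its first $L$ rows form $I_L-\one\one^T/L$, and its other rows have total $\ell_1$-norm $O(N^2/m)$. Thus $\|B\|_1\le2L$ for large $N$.

\paragraph{The link.}
The slope that the link needs at $c_i$ in the direction $\be$ is
\[
\rho_i=\frac{c_*f_i}{mt_i}=\frac{\nu K_0f_i}{\tau\delta(w_i)}\in[\nu,\nu K],\qquad K=K_0/\tau .
\]
Here we used that $f_i$ and $\delta(w_i)$ have the same sign.

Let $\chi$ be an even, smooth, compactly supported function with $\chi(t)=t^2$ on $[-1,1]$ and $\chi''\ge-1/(2K)$. For example, take $\chi(t)=t^2\varphi(\ln|t|/T)$, where $\varphi\ge0$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Then $\chi''=2\varphi+3\varphi'/T+\varphi''/T^2$, so a large $T$ suffices. Let $\phi:H_0\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in the unit ball. Define
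\[
\psi_i(u)=(\rho_i-\nu)\,t_0^2\,\chi(t/t_0)\,\phi\big((u^0-c_i)/\varrho\big).
\]

The second derivative of $\psi_i$ in the direction $\be/\sqrt2$ is $(\rho_i-\nu)\chi''\phi/2$. It is at least $-\nu/4$ and is bounded above by a constant. All the other second derivatives are $O(t_0/\varrho)=O(\kappa_0)$. So, for small $\kappa_0$, the eigenvalues of the Hessian of $\psi_i$ lie between $-\nu/2$ and a constant.

The supports of the $\psi_i$ are disjoint and contained in $O$, and each $\psi_i$ is invariant under $(12)$. Put
\[
\Phi(u)=\frac\nu2|u|^2+\frac12\sum_\pi\sum_{i=1}^M\psi_i(\pi u),\qquad g(u)=\frac{\one}{L}+\nabla\Phi(u),
\]
where the gradient is taken in $H$. At every point at most one of the distinct permuted functions is active. Hence $\Phi$ is symmetric, and the eigenvalues of its Hessian lie in $[\nu/2,\Lambda]$ for a constant $\Lambda$. On $\cU$ we have $|\nabla\Phi|\le\nu+O(1/m)\le1/L$, so $g$ takes values in $\Delta$. Thus $g$ is the gradient of a convex function and satisfies Assumption \ref{as:link} with $\mu=1/(4L)$.

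Since $|t_i|\le t_0$,
\[
g(c_i+t_i\be)=\frac\one L+\nu c_i+\rho_it_i\be=p^0_i+\frac{c_*}{m}f_i\be .
\]
On the permuted supports the two largest coordinates differ by $O(1/m)$. So $c_0$ lies outside them, $g(c_0)=p^0_0$, and $\gap(p^0_0)=\nu/2$. For large $N$, classes $1$ and $2$ are the most likely at each $x_i$ with $i\ge1$. These are the required test models. \qed

\subsection{Proof of Theorem \ref{th:rum}}
Take $r=1$, so that $M=m$. Put $y_i=1+i/m$, $y'_i=10-i/m$ and $t_i=\delta(w_i)/(100K_0m)$. Let $c_0=e_1$ and $c_i=(0,0,-y_i,-y'_i)/20$. As above, there is a matrix $B$ of bounded $\ell_1$-norm whose scores, up to a common additive constant, are
\[
(20,0,0,0)\ \text{ at }x_0,\qquad (t_i,-t_i,-y_i,-y'_i)\ \text{ at }x_i .
\]

To define $\xi$, draw $j$ uniformly from $\{1,\ldots,m\}$. Let $Z=0$ with probability $|f_j|$, and let $Z=\pm1/(20m)$ with equal probabilities otherwise. Let $\xi$ be a uniformly random permutation of
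\[
\Big(Z,\ -Z,\ y_j-\frac1{3m},\ y'_j-\frac1{3m}\Big).
\]
Then $\xi$ is exchangeable. At $x_0$, class $1$ is always chosen. At $x_i$ there are three cases.
\begin{enumerate}
\item The largest entry of $\xi$, which exceeds $8$, is in position $1$, $2$ or $3$. Then that class is chosen. Each position has probability $1/4$.
\item The largest entry is in position $4$, and the second largest is in position $1$ or $2$. The utility of the latter class is at least $1+(j-1/3)/m-|t_i|$. This exceeds the utility $(i-j-1/3)/m$ of class $4$, as well as the other two utilities, so that class is chosen. Each of the two positions has probability $1/12$.
\item The largest entry is in position $4$, and the second largest is in position $3$. This has probability $1/12$. The utilities are
\[
t_i\pm Z,\qquad -(t_i\pm Z),\qquad \frac{j-i-1/3}{m},\qquad \frac{i-j-1/3}{m}.
\]
Class $3$ is chosen if $j>i$, and class $4$ if $j<i$. If $j=i$, class $1$ or $2$ is chosen according to the sign of $t_i\pm Z$. This sign equals $\sign t_i=\sign f_i$ when $Z=0$, and is a fair coin otherwise.
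\end{enumerate}
Adding up the three cases gives
\[
p(x_i)=\left(\frac13+\frac{1+f_i}{24m},\ \frac13+\frac{1-f_i}{24m},\ \frac13-\frac{i}{12m},\ \frac{i-1}{12m}\right).
\]
This is a family of test models with $c_*=1/24$, and Proposition \ref{prop} completes the proof. \qed

\end{document}
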